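\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Real}{Re}

\title{A Sharp Threshold for Phase Retrieval\\ When the Signal May Depend on the Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study phase retrieval with an $m\times n$ complex Gaussian matrix, $m/n\to\delta$, when one matrix must serve a whole class of signals. For the signals whose measurements have the usual Rayleigh histogram, we determine the exact threshold for weak recovery by first-order methods. It is $\delta=4/(4-\pi)\approx4.66$, whereas the threshold for a fixed signal is $1$. Above it, a spectral method based on amplitudes succeeds with $O(\log n)$ matrix--vector products. Below it, at any positive noise level, every algorithm that uses $o(n)$ products fails. If the histogram is unrestricted, the failure persists up to $\delta=3\pi/(3\pi-8)\approx6.61$, and the spectral method succeeds for $\delta\ge16$. In particular, no first-order method can stably recover all signals at the injectivity bound $m=4n-4$.
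\end{abstract}

\section{Motivation}

In phase retrieval one estimates $x\in\C^n$, up to a global phase, from
\begin{equation}\label{eq:model}
y=|Ax|+w .
\end{equation}
Throughout, $A\in\C^{m\times n}$ has independent $\mathcal{CN}(0,1)$ entries, $w\sim\mathcal N(0,\sigma^2I_m)$, and $m/n\to\delta>1$.

Ma, Xu and Maleki \cite{MXM} argued that guarantees of the form $m\ge Cn$, with $C$ large and unspecified, do not tell a user which algorithm to choose or when to trust it. They obtained the sharp constant $64/\pi^2-4\approx2.48$ for a message passing algorithm built on the amplitude loss. Several other sharp results are now available. An estimate correlated with $x$ can be found exactly when $\delta>1$, by a spectral method \cite{LL,MM,LAL}. The information-theoretic threshold for exact recovery is $2$, and the state evolution of Bayesian message passing reaches zero error for $\delta\gtrsim2.027$ \cite{MLKZ}. In the real model, message passing has been analyzed from spectral \cite{MV} and random \cite{CSX} starts, and it is optimal among general first-order methods \cite{CMW}.

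All of these results assume that $x$ is independent of $A$. The other standard guarantee is \emph{uniform}: a single draw of $A$ must work for all signals. A generic matrix is injective in this sense once $m\ge4n-4$ \cite{CEHV}. The constant $2.48$ can lie below this bound because of the independence assumption \cite[Section~1.3.3]{MXMlong}. On the algorithmic side, uniform recovery is known for $m\ge Cn$ \cite{CL}. We know of no sharp constant in this setting, and of no obstruction beyond injectivity. This leaves three questions.
\begin{enumerate}
\item[Q.1] Is the large constant in uniform guarantees only a weakness of the proofs? Could a fast algorithm work for all signals as soon as $\delta>4$?
\item[Q.2] Which initialization is best for a uniform guarantee, and how many measurements does it need?
\item[Q.3] Can one tell from $y$ that the initialization will work, with no assumption on how $x$ was chosen?
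\end{enumerate}
We answer them for algorithms that access $A$ through matrix--vector products. The answers depend on one statistic of the data, its \emph{flatness}
\[
F(y)=\frac{\|y\|_1^2}{m\|y\|_2^2}.
\]
Weak recovery is possible, simultaneously for all signals, whenever $F(y)$ stays below $1-1/\delta$. This condition cannot be relaxed at the typical value $F=\pi/4$, which gives the constant $4/(4-\pi)$.

Several ideas are borrowed. Transferring estimates from a planted model to a random one goes back to \cite{AC,KZ}. Our second moment calculation is related to that of Subag \cite{Sub} for critical points of spin glasses. Bounding the likelihood ratio of a query transcript is the method of \cite{SER}. The histograms that $Ax$ can have when $x$ depends on $A$ are studied in \cite{MZ}. The new ingredients are the hard signals, an information inequality showing that a Gaussian matrix has such signals, and a matching algorithm.

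\section{The Amplitude Spectral Method}

We write $\corr(\hat x,x)=|\langle\hat x,x\rangle|/(\|\hat x\|\|x\|)$. The letters $c,C$ denote positive constants independent of $n$, and all statements are for large $n$. We use without comment that all singular values of $A$ lie in $[c\sqrt n,C\sqrt n]$ with probability $1-e^{-cn}$.

\begin{definition}
A \emph{$k$-query method} receives $y$ and the matrix $A^\HH A$. It then computes $k$ products $Av$ or $A^\HH u$, for vectors chosen adaptively, and outputs $\hat x\neq0$. It may use unlimited computation, and random bits that are drawn after $x$ is chosen.
\end{definition}

One iteration of the power method, Wirtinger flow, amplitude flow or message passing costs $O(1)$ queries. Since $A^\HH A$ is given, the same holds for the Gerchberg--Saxton and hybrid input--output algorithms.

Our method has a small parameter $\eta>0$ with $\eta^{-2}$ an integer. Replace $y$ by $|y|$ and rescale so that $\|y\|^2=m$. Set
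\begin{equation}\label{eq:D}
\beta=\sqrt{1-1/\delta},\qquad
d_a=\min\{\eta\lfloor y_a/\eta\rfloor+\eta,\ 1/\eta\},\qquad
D=A^\HH\diag\Big(1-\frac1{\beta d_a}\Big)A .
\end{equation}
The output is $\hat x=\pi_n(D/n)g$. Here $g$ is a standard complex Gaussian vector, and $\pi_n$ is a polynomial of degree $O(\log n)$ that approximates the indicator of $[0,\infty)$ (see Appendix~\ref{app:alg}).

Up to rounding, the preprocessing function is $1-1/(\beta y)$. The optimal choice for a fixed signal is $1-1/y^2$ \cite{LAL}. We also use all positive eigenvalues of $D$, since we cannot assume that the leading eigenvector is the informative one.

\section{Main results}

\subsection{The threshold for weak recovery}

\begin{theorem}[achievability]\label{thm:alg}
Let $0<\vartheta<1-1/\delta$. There are $\eta,c>0$ such that the following holds with probability at least $1-e^{-cn}$ over $A$. For every $x\ne0$ with $F(Ax)\le\vartheta$, and every $y$ with $\|y-|Ax|\|\le c\|Ax\|$, the amplitude spectral method uses $O(\log n)$ queries and achieves $\corr(\hat x,x)\ge c$ with probability at least $0.9$.
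\end{theorem}

For a law $\nu$ on $[0,\infty)$, let $\mathcal X_\varepsilon(\nu)$ be the set of $x$ for which the empirical law of $|Ax|$ is within Wasserstein-$2$ distance $\varepsilon$ of $\nu$. This set depends on $A$. We use two laws with second moment $1$:
\[
\nu_{\rm R}(dy)\propto y\,e^{-y^2}dy\quad\text{(Rayleigh)},\qquad
\nu_{\rm M}(dy)\propto y^2e^{-3y^2/2}dy\quad\text{(Maxwell)}.
\]
A fixed unit vector lies in $\mathcal X_\varepsilon(\nu_{\rm R})$ with high probability. Put $\delta_*(\nu)=1/\mathrm{Var}(\nu)$, so that
\[
\delta_*(\nu_{\rm R})=\frac4{4-\pi}\approx4.66,\qquad
\delta_*(\nu_{\rm M})=\frac{3\pi}{3\pi-8}\approx6.61 .
\]

\begin{theorem}[hard signals]\label{thm:hard}
Let $\nu\in\{\nu_{\rm R},\nu_{\rm M}\}$, $1<\delta<\delta_*(\nu)$ and $\varepsilon,\sigma>0$. There are $c>0$ and a randomized rule $A\mapsto x$ such that, for every $\lfloor cn\rfloor$-query method applied to \eqref{eq:model},
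\[
\Pr\big(x\in\mathcal X_\varepsilon(\nu)\ \text{ and }\ \corr(\hat x,x)\le\varepsilon\big)\ge1-e^{-cn}.
\]
\end{theorem}

Say that a method \emph{weakly recovers} a class $\mathcal X$ if there are $c,\sigma>0$ such that, with probability $1-o(1)$ over $A$, every $x\in\mathcal X$ satisfies $\Pr(\corr(\hat x,x)\ge c)\ge1/2$. The inner probability is over the noise and the random bits. On $\mathcal X_\varepsilon(\nu)$ we have $F(Ax)=1-1/\delta_*(\nu)+O(\varepsilon)$. The two theorems and Markov's inequality therefore give the following.

\begin{corollary}[sharp threshold]\label{cor}
Let $\nu\in\{\nu_{\rm R},\nu_{\rm M}\}$. If $\delta>\delta_*(\nu)$, the amplitude spectral method weakly recovers $\mathcal X_\varepsilon(\nu)$ for small $\varepsilon$. If $\delta<\delta_*(\nu)$, no $o(n)$-query method weakly recovers $\mathcal X_\varepsilon(\nu)$, for any $\varepsilon>0$.
\end{corollary}

We add three comments.
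\begin{enumerate}
\item The rule in Theorem~\ref{thm:hard} does not depend on the algorithm. For $\nu_{\rm R}$, the histogram of a hard signal is as close as we like to that of a fixed signal.
\item For $\delta>4$ the data do determine the hard signals. If $\sigma$ is small, every global minimizer of the amplitude loss $\|y-|Ax'|\|^2$ has correlation close to $1$ with $x$ (Appendix~\ref{app:rest}). Thus the answer to Q.1 is negative for first-order methods.
\item Theorem~\ref{thm:alg} answers Q.3, since $F$ can be computed from the data. Corollary~\ref{cor} answers Q.2.
\end{enumerate}

\subsection{All signals, and other algorithms}

\begin{theorem}[all signals]\label{thm:all}
Let $\mathcal X=\{x:\|Ax\|\ge\sqrt m/2\}$. If $\delta<3\pi/(3\pi-8)$, no $o(n)$-query method weakly recovers $\mathcal X$. If $\delta\ge16$, the amplitude spectral method does.
\end{theorem}

The lower bounds above are unconditional, but they require $\sigma>0$ and restrict the access to $A$. The next result concerns exact data and unrestricted access. Let $y_a^2$ be independent Gamma variables with shape $4$ and rate $5$. Under $\mathsf Q$, let $A$ be Gaussian and independent of $y$. Under $\mathsf P$, let $A=zx^\HH+G(I-xx^\HH)$. Here $x$ is a uniform unit vector, $G$ is Gaussian, and $z$ has moduli $y$ and independent uniform phases.

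\begin{theorem}[low-degree bound]\label{thm:ld}
Let $2<\delta<5$.
\begin{enumerate}
\item[(i)] Suppose that, with probability $1-o(1)$ over a Gaussian $A$, an algorithm recovers each $x$ from $(A,|Ax|)$ with probability $1-o(1)$, uniformly in $x$. Then it distinguishes $\mathsf P$ from $\mathsf Q$ with error $o(1)$.
\item[(ii)] Let $f(A,y)$ be a polynomial of degree at most $cn$ in $(A,\bar A)$, with arbitrary dependence on $y$. Then $|\E_{\mathsf P}f|^2\le C\,\E_{\mathsf Q}|f|^2$.
\end{enumerate}
\end{theorem}

Part (ii) is the usual low-degree evidence of hardness \cite{KWB}. It is not a proof against all polynomial-time algorithms. In the real noiseless model, lattice reduction is known to evade such evidence \cite{SZB}.

\section{Hard signals}\label{sec:hard}

Put $\theta=1/\delta$ and $V=\range(A)$, and let $P_V$ be the orthogonal projection onto $V$. The subspace $V$ is Haar distributed, and $\QQ$ denotes the Haar law in any dimension. We construct a vector $z\in\C^m$ close to $V$, and take $x$ with $Ax=P_Vz$.

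\subsection{Construction}

Restrict $\nu$ to $[1/L,L]$ and rescale it to have second moment $1$. Take $L$ so large that this moves $\nu$ by less than $\varepsilon/2$, keeps its variance below $\theta$, and preserves the strict inequalities \eqref{eq:num} in Appendix~\ref{app:info}. From now on $\nu$ is the truncated law.

Let $Y\sim\nu$, let $U$ be an independent uniform phase, and put $Z=YU$, $\alpha=\E Y$ and $s^2=1-\alpha^2<\theta$. For small $\kappa>0$ write
\[
h(y):=\sqrt{1-\kappa y^2}=\alpha_\kappa y+s_\kappa f(y),\qquad \E\,Yf(Y)=0,\quad \E f(Y)^2=1,\quad s_\kappa>0,
\]
and put $R=f(Y)U$. As $\kappa\to0$, $(\alpha_\kappa,s_\kappa)\to(\alpha,s)$. The identity $\kappa y^2+h(y)^2=1$ says that $(y,f(y))$ lies on the ellipse with matrix
\[
\Gamma=\begin{pmatrix}\kappa+\alpha_\kappa^2&\alpha_\kappa s_\kappa\\ \alpha_\kappa s_\kappa&s_\kappa^2\end{pmatrix}\succ0,\qquad\tr\Gamma=1 .
\]
So $N=I-\Gamma$ is also positive definite with trace $1$, and $N_{11}=s_\kappa^2$.

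Let $\mu$ be the law of $m$ independent copies of $Z$, conditioned on the empirical law of the moduli being within $o(1)$ of $\nu$. The $o(1)$ is chosen so that this event has probability at least $1/2$. For $z\sim\mu$ with phases $u_a$, apply Gram--Schmidt to $z$ and $(h(|z_a|)u_a)_a$, and call the resulting $m\times2$ isometry $W=(w_1,w_2)$. Its rows have the form $u_a\omega_a^{\mathsf T}$, where $\omega_a\in\mathbb R^2$ depends only on $|z|$. Moreover
\begin{equation}\label{eq:flat}
m\,\omega_a^{\mathsf T}\Gamma_z\,\omega_a=1\qquad\text{for all }a,
\end{equation}
where $\Gamma_z$, the empirical version of $\Gamma$, depends only on $|z|$, has trace $1$, and tends to $\Gamma$ uniformly. Define
\[
M(V,z)=W^\HH P_VW .
\]

The proof of Theorem~\ref{thm:hard} rests on three lemmas, proved in Appendices~\ref{app:info}--\ref{app:query}.

\begin{lemma}[information inequality]\label{lem:info}
Let $\kappa$ and $|\theta_0-s^2|$ be small enough. For any coupling of two copies $(Z,R)$ and $(Z',R')$, put
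\[
a=-\log(1-|\E Z\bar Z'|^2),\qquad b=-\log(1-|\E R\bar R'|^2).
\]
If $\E Z\bar R'=\E R\bar Z'=0$, or if $b\ge2$, then the mutual information satisfies
\[
I(Z;Z')\ge(1-\theta_0)a+\theta_0b .
\]
\end{lemma}

\begin{lemma}[second moment]\label{lem:second}
With $\kappa,\theta_0$ as in Lemma~\ref{lem:info}, let $V_0$ be Haar of dimension $n_0=\lfloor\theta_0m\rfloor$. Put
\[
\mathcal E_z=\{V_0:\ \|w_1-P_{V_0}w_1\|^2\le\zeta,\ \|P_{V_0}w_2\|^2\le\zeta\},\qquad
\Lambda_0(V_0)=\frac{\mu\{z:V_0\in\mathcal E_z\}}{\QQ(\mathcal E_z)} .
\]
The denominator does not depend on $z$. For every $\xi>0$ and all small enough $\zeta>0$, we have $\E_\QQ\Lambda_0^2\le e^{\xi m}$.
\end{lemma}

\begin{lemma}[query bound]\label{lem:query}
Let $\mathcal M$ be a compact set of $2\times2$ matrices $0\preceq M\preceq I$ satisfying
\begin{equation}\label{eq:star}
\lambda_{\max}(N^{1/2}MN^{1/2})<\theta,\qquad
\lambda_{\max}(N^{1/2}(I-M)N^{1/2})<1-\theta .
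\end{equation}
For each $q>0$ there is $c_1>0$ with the following property. Fix $\tau>0$ and $M\in\mathcal M$ with $\det M\det(I-M)\ge\tau$. Let $z\sim\mu$, and let $V$ be Haar conditioned on $M(V,z)=M$. Suppose an algorithm receives $|z|$, makes at most $c(\mathcal M,q,\tau)m$ adaptive products with $P_V$, and outputs a unit vector $\phi$. Then $\Pr(|\langle\phi,w_1\rangle|^2\ge q)\le e^{-c_1m}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Parameters.} Fix $\kappa$ small, with $s_\kappa^2<\theta$. Put $b_*=(\theta-\theta_0)/(1-\theta_0)$ and $M_*=\diag(1,b_*)$. At $\theta_0=s_\kappa^2$ we have $\tr(NM_*)=\theta$ and $M_*\succ0$, so the first inequality of \eqref{eq:star} holds. The second reads $(1-s_\kappa^2)/(1-\theta_0)<1$. We fix $\theta_0$ slightly below $s_\kappa^2$, so that both hold on a compact neighborhood $\mathcal M$ of $M_*$ in $\{0\preceq M\preceq I\}$. Fix $q$ small in terms of $\varepsilon$ and $\delta$, and take $c_1$ from Lemma~\ref{lem:query}.

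\emph{The planted law.} Define a law $\PP$ of $(z,V)$ as follows. Draw $z\sim\mu$. Draw a Gaussian $m\times n_0$ matrix conditioned on its range $V_0$ lying in $\mathcal E_z$. Append $n-n_0$ independent Gaussian columns to obtain $A_1$. With $G$ another independent Gaussian matrix, set
\[
A_2=\rho A_1+\sqrt{1-\rho^2}\,G,\qquad V=\range(A_2).
\]
The law of $V$ given $z$ depends on $W$ in a unitarily equivariant way. Hence $M=M(V,z)$ is independent of $z$, and given $M$ the pair $(z,V)$ has the law in Lemma~\ref{lem:query}.

The matrix $M_0=M(V_0,z)$ equals $\diag(1,0)+O(\sqrt\zeta)$. The new columns add a Haar subspace of $V_0^\perp$, so $M(\range A_1,z)$ concentrates at $M_0+b_*(I-M_0)$, with exponentially small tails. The conditioning does not affect the singular values of $A_1$. So the last step changes the projection by $O(\sqrt{1-\rho})$ in operator norm, except with probability $e^{-cm}$.

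It follows that there is $c_2\in(0,1)$ such that, for all small $\zeta$ and $1-\rho$,
\begin{equation}\label{eq:good}
M\in\mathcal M,\qquad \|z-P_Vz\|^2\le C(\zeta+1-\rho)m,\qquad \det M\det(I-M)\ge\tau
\end{equation}
with $\PP$-probability at least $1-2e^{-c_2m}$. Only $\tau$ depends on $\zeta$. To obtain the last condition, note that $d\PP/d(\mu\times\QQ)\le1/\QQ(\mathcal E_z)\le e^{C(\zeta)m}$, and apply the density \eqref{eq:beta} of Appendix~\ref{app:second} with $\tau$ small.

\emph{Noise.} Give an algorithm the data $y=|P_Vz|+w$ and $cm$ products with $P_V$. Let $\mathcal S$ be the event that \eqref{eq:good} holds and $|\langle\phi,w_1\rangle|^2\ge q$. If the data were $|z|+w$, Lemma~\ref{lem:query} would give $\PP(\mathcal S)\le e^{-c_1m}$. Given $(z,V)$, the likelihood ratio between the two kinds of data has second moment at most $\exp(\|z-P_Vz\|^2/\sigma^2)$. By Cauchy--Schwarz, $\PP(\mathcal S)\le e^{-c_1m/4}$ for small $\zeta$ and $1-\rho$. We also take them so small that \eqref{eq:good} implies $\|z-P_Vz\|\le\min(\varepsilon,1)\sqrt m/4$. Now fix $\rho$.

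\emph{Transfer to the Haar law.} Let $\Lambda$ be the density of $V$ under $\PP$ with respect to $\QQ$. Put $c_3=\min(c_1/8,c_2/2)$ and $\mathcal B=\{\Lambda<e^{-c_3m}\}$. Choose $\zeta$ by Lemma~\ref{lem:second} with $\xi=c_3(1-\rho)/2$. The Paley--Zygmund inequality gives $\QQ(\Lambda_0\ge1/2)\ge e^{-\xi m}/4$.

Borell's reverse hypercontractive inequality \cite{Bor} states that $\E f_1(X)f_2(X')\ge\|f_1\|_{1-\rho}\|f_2\|_{1-\rho}$ for $\rho$-correlated standard Gaussian vectors and $f_1,f_2\ge0$. Therefore
\[
e^{-c_3m}\ge\PP(V\in\mathcal B)\ge\tfrac12\big(\QQ(\Lambda_0\ge\tfrac12)\,\QQ(\mathcal B)\big)^{1/(1-\rho)},
\]
and so $\QQ(\mathcal B)\le8e^{-\xi m}$.

The rule is now as follows. Given the true Gaussian matrix $A$, draw $z$ from $\PP(\,\cdot\mid V=\range A)$ and solve $Ax=P_Vz$. Any event concerning $(z,V,w,\phi)$ has probability at most $\QQ(\mathcal B)$ plus $e^{c_3m}$ times its $\PP$-probability. So with probability $1-e^{-cm}$, \eqref{eq:good} holds, $x\in\mathcal X_\varepsilon$ for the original law, and $|\langle\phi,w_1\rangle|^2<q$.

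\emph{From $P_V$ to $A$.} Write $A=ES$ with $S=(A^\HH A)^{1/2}$. The factor $S$ is independent of $(E,z)$. Given $(V,z)$, the factor $E$ is a uniform isometry onto $V$. A simulator draws $S$ itself, and reveals $E$ gradually as a partial isometry:
\begin{itemize}
\item To evaluate $E$ on a new direction, it queries $P_Vg$ for a fresh Gaussian $g$. It returns the normalized part orthogonal to the known image.
\item To evaluate $E^\HH u$, it queries $P_Vu$. To the new direction in $V$ it assigns a uniform unit vector orthogonal to the known domain.
\end{itemize}
This reproduces the law of any $k$-query method with $k$ products by $P_V$. One more product gives $\phi\propto ES^{-1}\hat x$. Since $x=S^{-1}E^\HH z$, we have $\langle\hat x,x\rangle=\langle ES^{-1}\hat x,z\rangle$. Thus $\corr(\hat x,x)\le C|\langle\phi,w_1\rangle|\le C\sqrt q\le\varepsilon$.
\end{proof}

\subsection{Intuition behind the construction}

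Take $\kappa=0$, so that the vector of phases is $u=\alpha z+sr$ with $r\perp z$. We plant $z\in V$ and $r\perp V$. Then $P_Vu=\alpha z$, so $\alpha z$ is a stationary point of the amplitude loss for \emph{constant} data.

Suppose an algorithm has found a fraction $g_1$ of the energy of $z$ inside $V$, and a fraction $g_0$ of the energy of $r$ inside $V^\perp$. To first order, the likelihood favors this by a factor $\exp\{m((1-\theta)g_1+\theta g_0)\}$. Uniform phases have such overlaps with probability at most about $\exp\{-m(\alpha^2g_1+s^2g_0)\}$. The two exponents balance exactly at $\theta=s^2$, which is the threshold. The curvature $\kappa$ and the extra dimensions make the inequality strict.

\section{Future work}

The threshold for the class of all signals remains between $6.61$ and $16$. We expect it to be the ratio at which $\max_xF(Ax)=1-1/\delta$, but have not proved this. We have not determined the uniform threshold for exact recovery by first-order methods. It would also be interesting to extend Theorem~\ref{thm:hard} to $\sigma=0$, to the real model and to Fourier measurements.

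\appendix

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

Put $\epsilon=(\beta-\sqrt\vartheta)/3$ and take $\eta\le\epsilon$. Rescale $x$ together with $y$. If $c$ is small, the mean of the $y_a$ is at most $\beta-2\epsilon$. Since $d_a\le y_a+\eta$ and $y_a^2/d_a\le y_a+\eta y_a^2$, both $d_a$ and $y_a^2/d_a$ have mean at most $\beta-\epsilon$. Hence $\sum_a(1-1/(\beta d_a))y_a^2\ge\epsilon m$. The weights are bounded, so for small $c$
\begin{equation}\label{eq:pos}
x^\HH Dx\ge\epsilon m/2 .
\end{equation}

Call $d\in\{\eta,2\eta,\dots,1/\eta\}^m$ \emph{admissible} if its mean is at most $\beta-\epsilon$, and let $D_d$ be the matrix in \eqref{eq:D}. Put $\gamma=\delta\beta\epsilon/3$. We first show that
\begin{equation}\label{eq:edge}
\max_{d\text{ admissible}}\Pr\big(\lambda_{\max}(D_d)>-2\gamma n\big)\to0 .
\end{equation}
Pass to a subsequence along which each possible weight $t_j<1$ occurs $(\delta_j+o(1))n$ times. Independent complex Wishart matrices with rational aspect ratios are strongly asymptotically free: the norm of any polynomial in them converges almost surely to its norm in free Poisson variables \cite[Corollary~2.2]{Male}. We may reduce to rational ratios, changing the $\delta_j$ arbitrarily little. Indeed, adding columns, adding rows of positive weight and deleting rows of negative weight can only increase $\lambda_{\max}$.

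Free Poisson variables of rates $\delta_j$ are realized on the full Fock space as $X_j=(\ell_j+\sqrt{\delta_j})(\ell_j+\sqrt{\delta_j})^*$, where the creation operators satisfy $\sum_j\ell_j\ell_j^*\preceq1$ \cite{NS}. Completing the square gives $t_jX_j\preceq\ell_j\ell_j^*+\delta_jt_j/(1-t_j)$. Hence
\[
\limsup\frac{\lambda_{\max}(D_d)}n\le1+\sum_j\frac{\delta_jt_j}{1-t_j}\le1+\delta\big(\beta(\beta-\epsilon)-1\big)=-3\gamma ,
\]
which proves \eqref{eq:edge}.

On $\{\|A\|\le C\sqrt n\}$, the sum of the $k$ largest eigenvalues of $D_d$ is $C\sqrt{kn}$-Lipschitz in $A$ for the Frobenius norm. Extend it to all $A$ with the same Lipschitz constant. By \eqref{eq:edge}, the median of the extension is at most $-2\gamma kn$. By Gaussian concentration it exceeds $-\gamma kn$ with probability at most $e^{-ckn}$, where $c$ does not depend on $k$. There are at most $\eta^{-2m}$ admissible $d$. So for a large constant $k$, with probability $1-e^{-cn}$, every $D_d$ has fewer than $k$ eigenvalues above $-\gamma n$.

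On this event $\|D/n\|\le B$ for a constant $B$. By the standard polynomial approximation of a step function, there is $\pi_n$ of degree $O(\log n)$ with
\[
|\pi_n|\le1/n\ \text{ on }[-B,-\gamma],\qquad |\pi_n-1|\le1/n\ \text{ on }[0,B],\qquad |\pi_n|\le2\ \text{ on }[-B,B].
\]
Then $\E\|\hat x\|^2\le4k+1$. Since $\|x\|\le C$, \eqref{eq:pos} shows that a constant fraction of $\|x\|^2$ lies in the positive eigenspaces of $D$. So $\langle\hat x,x\rangle$ is Gaussian with variance at least $c\|x\|^2$. Gaussian anticoncentration and Markov's inequality finish the proof.\qed

\section{Proof of Lemma~\ref{lem:info}}\label{app:info}

Let $\chi^2$ be the chi-square divergence of the law of $Z$ from $\mathcal{CN}(0,1)$. Let $K$ be $\frac12\log(2\pi es^2)$ minus the differential entropy of $Y$. Let $\varpi$ be a lower bound for the second derivative of minus the log-density of $Y$. Before truncation, with $\gamma_E$ Euler's constant, the values are:
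\begin{center}
\begin{tabular}{lcccc}
\toprule
&$s^2$&$\chi^2$&$K$&$\varpi$\\
\midrule
$\nu_{\rm R}$&$0.2146$&$0$&$\frac12\log(2\pi(4-\pi))-\frac12(1+\gamma_E)=0.0540$&$2$\\[2pt]
$\nu_{\rm M}$&$0.1512$&$\frac{27}{8\pi}-1=0.0743$&$\frac12\log(3-\frac8\pi)+1-\gamma_E=0.0274$&$3$\\
\bottomrule
\end{tabular}
\end{center}
The truncated quantities converge to these as $L\to\infty$. We use only
\begin{equation}\label{eq:num}
0.15<s^2<0.22,\qquad\chi^2<0.075,\qquad K<0.055,\qquad\varpi s^2/2>0.21 .
\end{equation}

In this appendix $o(1)$ tends to zero with $\kappa$ and $|\theta_0-s^2|$, uniformly over couplings. We may assume that $\theta_0\in(0.15,0.22)$ and that $I=I(Z;Z')$ is finite. Put $\rho_1=\E Z\bar Z'$, $\rho_2=\E R\bar R'$ and $p_i=|\rho_i|^2$. Call a coupling \emph{diagonal} if $\E Z\bar R'=\E R\bar Z'=0$. Since $U$ and $Y$ are independent,
\[
I=I(U;Z')+I(Y;U,Z').
\]

\paragraph{First bound.} Let $k$ be the density of a standard complex Gaussian pair with correlation $\rho_1$, relative to an independent pair. Under the coupling, $\E\log k(Z,Z')=a$. For independent $Z,Z'$, the Laguerre expansion gives $\E k=\sum_j(\E L_j(Y^2))^2p_1^j$. This is at most $1+\chi^2p_1^2$, because $\E L_1(Y^2)=0$. The Donsker--Varadhan inequality gives
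\begin{equation}\label{eq:B1}
I\ge a-0.075\,p_1^2 .
\end{equation}

\paragraph{The phase.} Let $\Psi(v)$ be the least relative entropy, with respect to the uniform law, of a law on the circle whose mean has squared modulus $v$. Then $\Psi(v)=\int_0^{\sqrt v}(I_1/I_0)^{-1}(t)\,dt$, where $I_0,I_1$ are modified Bessel functions. Amos's bounds \cite{Amos}
\[
\frac{I_1(t)}{I_0(t)}\le\min\Big\{\frac t{\sqrt{t^2+4}},\ \frac t{1/2+\sqrt{t^2+1/4}}\Big\}
\]
give $\Psi'(v)\ge\max\{(1-v)^{-1/2},\,(2(1-v))^{-1}\}$. The right side is increasing, so its integral is convex. By Jensen's inequality, for $\lambda\ge0$,
\begin{equation}\label{eq:phase}
\mmse(U\mid Z')\le e^{-\lambda}\quad\Longrightarrow\quad I(U;Z')\ge\lambda/2+\Delta(\lambda).
\end{equation}
Here $\Delta(\lambda)=2(1-e^{-\lambda/2})-\lambda/2$ for $\lambda\le\log4$, and $\Delta$ is constant afterwards. It is nonnegative and nondecreasing, with $\Delta(0.3)>0.128$ and $\Delta(0.85)>0.26$.

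\paragraph{Second bound.} Consider the prediction errors
\[
\tilde Z=Z-\rho_1Z',\qquad\tilde R=R-\rho_2R',\qquad\tilde H=\alpha_\kappa\tilde Z+s_\kappa\tilde R,\qquad v=\E|\tilde H|^2 .
\]
The variable $\tilde H$ is an error in predicting $h(Y)U$ from $Z'$. Dividing the prediction by $\min h$ and projecting onto the unit disc gives $\mmse(U\mid Z')\le v/\min h^2$.

For $t\ge0$ we have $\Real\bar U(Z-t\,h(Y)U)=Y-t\,h(Y)$, a function of $Y$ with slope at least $1$. Therefore
\[
\mmse(Y\mid U,Z')\le\min_{t\ge0}\E|\tilde Z-t\tilde H|^2\le s_\kappa^2e^{-a-b}/v .
\]
To see the last step, suppose first that $\Real\E\tilde Z\overline{\tilde H}\ge0$. The minimum is then the real Gram determinant of $(\tilde Z,\tilde H)$ divided by $v$, and this determinant is $s_\kappa^2$ times that of $(\tilde Z,\tilde R)$. Otherwise $v\le s_\kappa\Real\E\tilde R\overline{\tilde H}$, so $v\le s_\kappa^2e^{-b}$ and $t=0$ suffices.

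The Gaussian maximum entropy bound gives $I(Y;U,Z')\ge\frac12\log(s^2/\mmse(Y\mid U,Z'))-K$. When we add \eqref{eq:phase}, the terms in $\log v$ cancel:
\begin{equation}\label{eq:B2}
I\ge\frac{a+b}2+\Delta(\lambda')-0.055,\qquad\lambda'=\log^+(\min h^2/v).
\end{equation}
Define $\lambda$ by $e^{-\lambda}=(1-\theta_0)e^{-a}+\theta_0e^{-b}$. For a diagonal coupling $\tilde Z$ and $\tilde R$ are orthogonal, so $\lambda'\ge\lambda-o(1)$.

\paragraph{Third bound.} Suppose the coupling is diagonal and $a,b\le1/2$. We have
\[
U=\alpha Z+sR+o(1),\qquad(Y-\alpha)U/s=sZ-\alpha R+o(1),
\]
with centered errors that are uniformly small. By Pinsker's inequality, the conditional means of these errors given $Z'$ have mean square $o(1)I$. Projecting onto the orthonormal pair $Z',R'$ gives, up to errors $o(1)(I+a+b)$,
\[
\E|\E[U\mid Z']|^2\ge1-e^{-\lambda},\qquad
\E|\E[(Y-\alpha)U\mid Z']|^2\ge s^2(\theta_0p_1+(1-\theta_0)p_2).
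\]
The transportation inequality for the strongly log-concave law $\nu$ gives
\[
I(Y;U,Z')\ge\frac\varpi2\,\E\big(\E[Y\mid U,Z']-\alpha\big)^2\ge\frac\varpi2\,\E|\E[(Y-\alpha)U\mid Z']|^2 .
\]
Together with \eqref{eq:phase} and $2(1-e^{-\lambda/2})\ge\lambda-\lambda^2/4$, this yields
\begin{equation}\label{eq:B3}
I\ge\lambda-\lambda^2/4+0.21\,(\theta_0p_1+(1-\theta_0)p_2)-o(1)(I+a+b).
\end{equation}

\paragraph{Cases.} Put $d=a-b$. The target is
\[
J=(1-\theta_0)a+\theta_0b=a-\theta_0d=\tfrac12(a+b)+(\tfrac12-\theta_0)d,
\]
where $0.28<\frac12-\theta_0<0.35$. Hoeffding's lemma gives $\lambda\ge J-d^2/8$.

If $d\ge p_1^2/2$, then \eqref{eq:B1} gives $I\ge J$. If $d\le-0.2$, then \eqref{eq:B2} does. So assume $-0.2<d<p_1^2/2$. By \eqref{eq:B2}, it is enough that $\Delta(\lambda')\ge0.055+0.35\max(d,0)$. This holds whenever $\lambda'\ge0.85$.

If $b\ge2$, then $v\le e^{-a}+e^{-b}<0.31$, so $\lambda'>0.85$. This settles the case $b\ge2$. For a diagonal coupling there are three cases.
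\begin{enumerate}
\item If $a\ge1$, then $\lambda\ge0.89-1/32>0.858$, so $\lambda'\ge0.85$.
\item If $a<1$, then $p_1^2/2<0.2$, so $|d|<0.2$. If also $\lambda\ge0.3$, then $\Delta(\lambda')>0.125$, which is enough.
\item Let $|d|<0.2$ and $\lambda<0.3$, and put $t=\max(a,b)<1/2$. Then $\lambda^2/4+d^2/8\le0.1\,t$, while $p_1\ge0.78a$ and $p_2\ge0.78b$. Also $\theta_0a+(1-\theta_0)b\ge0.75\,t$. This is clear if $b\ge a$, and otherwise follows from $d<a^2/2<a/4$. So \eqref{eq:B3} gives $I\ge J+0.02\,t-o(1)(I+t)$, and hence $I\ge J$.\qed
\end{enumerate}

\section{Proof of Lemma~\ref{lem:second}}\label{app:second}

We use the complex matrix Beta law. The compression $B$ of a Haar projection of rank $n$ in $\C^m$ to a fixed $k$-dimensional subspace has density
\begin{equation}\label{eq:beta}
\frac{\det B^{\,n-k}\det(I-B)^{m-n-k}}{\mathsf B_k(n,m-n)},\qquad0\prec B\prec I .
\end{equation}
For fixed $k$, $\mathsf B_k(n,m-n)=\exp\{-kmH(n/m)+o(m)\}$, where $H$ is the binary entropy. Take $k=2$ and integrate over the part of $\mathcal E_z$ within distance $1/m$ of $\diag(1-\zeta,\zeta)$. This gives
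\[
\QQ(\mathcal E_z)\ge(\zeta(1-\zeta))^m\,e^{2mH(\theta_0)-o(m)} .
\]

For a pair $z,z'$, put $e^{-a}=1-|\langle w_1,w_1'\rangle|^2$ and $e^{-b}=1-|\langle w_2,w_2'\rangle|^2$. The intersection $\mathcal E_z\cap\mathcal E_{z'}$ is empty unless $|\langle w_1,w_2'\rangle|$ and $|\langle w_2,w_1'\rangle|$ are at most $2\sqrt\zeta$.

Let $B$ be the compression of $P_{V_0}$ to a four-dimensional space containing the four vectors. Since $0\preceq B\preceq I$, its determinant is at most that of any further compression. Compress $B$ to the span of $w_2,w_2'$, and $I-B$ to the span of $w_1,w_1'$. On the intersection this gives
\[
\det B\le\min(1,\zeta^2e^b),\qquad\det(I-B)\le\min(1,\zeta^2e^a).
\]
By \eqref{eq:beta} with $k=4$, and with $l=2\log(1/\zeta)$,
\[
\frac{\QQ(\mathcal E_z\cap\mathcal E_{z'})}{\QQ(\mathcal E_z)^2}
\le(1-\zeta)^{-2m}\exp\big\{m\big[(1-\theta_0)\min(a,l)+\theta_0\min(b,l)\big]+o(m)\big\}.
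\]

Average over independent $z,z'\sim\mu$. The law of $Z$ is supported on a compact annulus, where $R$ is a continuous function of $Z$. So, up to $o(1)$, the inner products above are continuous functions of the empirical law of $(z_a,z_a')$. Sanov's theorem and the upper bound in Varadhan's lemma give
\[
\limsup\frac1m\log\E_\QQ\Lambda_0^2\le-2\log(1-\zeta)+\sup\big\{(1-\theta_0)a+\theta_0b-I(Z;Z')\big\}.
\]
The supremum is over couplings with finite information and $|\E Z\bar R'|,|\E R\bar Z'|\le3\sqrt\zeta$.

Suppose the supremum stayed above a positive constant along a sequence $\zeta\to0$. By Lemma~\ref{lem:info}, nearly optimal couplings have $b<2$, and then $a$ is bounded by \eqref{eq:B1}. A weak limit is a diagonal coupling. By lower semicontinuity of mutual information it violates Lemma~\ref{lem:info}, a contradiction.\qed

\section{Proof of Lemma~\ref{lem:query}}\label{app:query}

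Condition on $|z|$ and on the random bits, so that the phases $u$ are independent and uniform. After $t$ queries the algorithm knows subspaces $S_1\subset V$ and $S_0\subset V^\perp$, spanned by the projections of its queries. We may assume that the next query $\phi$ is a unit vector orthogonal to $S=S_1\oplus S_0$. Then almost surely $\dim S_1=\dim S_0=t$. We treat the output as a last query. Put
\[
G_i=W^\HH P_{S_i}W,\quad G=G_0+G_1,\quad G^+=G+W^\HH\phi\phi^\HH W,\quad g_t=\tr G,\quad g_t^+=\tr G^+ .
\]

By compactness there is $\gamma\in(0,1/2)$ such that \eqref{eq:star} holds on $\mathcal M$ with $N+3\gamma I$ in place of $N$. So for small $t/m$,
\begin{equation}\label{eq:inv}
(n-t-2)M^{-1}\ \text{ and }\ (m-n-t-2)(I-M)^{-1}\ \text{ are both }\succeq m(I-\Gamma_z+2\gamma I).
\end{equation}

\paragraph{The likelihood ratio.} As a reference law, let $V$ be Haar and independent of $u$. Given the transcript, $V$ is then $S_1$ plus a Haar subspace of $S^\perp$ of dimension $n-t$. Hence
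\[
M(V,z)=G_1+(I-G)^{1/2}B(I-G)^{1/2},
\]
where $B$ has the density \eqref{eq:beta} with $k=2$ and $(m,n)$ replaced by $(m-2t,n-t)$.

By Bayes' rule, the likelihood ratio of the pair (transcript, $u$) is the conditional density of $M(V,z)$ at $M$ divided by its unconditional density. Since $\mathsf B_2$ decreases in both arguments, the ratio is either zero or at most
\[
\tau^{-t}\,\frac{\det(I-M^{-1}G_1)^{n-t-2}\,\det(I-(I-M)^{-1}G_0)^{m-n-t-2}}{\det(I-G)^{m-2t-2}} .
\]
Suppose $g_t\le\gamma$. In the numerator use $\log\det(I-X)\le-\tr X$ and \eqref{eq:inv}. In the denominator use $-\log\det(I-G)\le g_t+g_t^2$. The ratio is then at most
\[
\tau^{-t}\exp\{m\tr(\Gamma_zG)-\gamma mg_t\}\le\tau^{-t}e^{(1-\gamma)X},\qquad X=m\tr(\Gamma_zG^+).
\]

\paragraph{The prior.} By \eqref{eq:flat}, the columns of $\sqrt m\,W\Gamma_z^{1/2}$ are $D_1u$ and $D_2u$, for real diagonal matrices with $D_1^2+D_2^2=I$. So $X=u^\HH Ou$, where
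\[
O=\sum_{j=1,2}D_j(P_S+\phi\phi^\HH)D_j,\qquad0\preceq O\preceq I,\qquad\operatorname{rank}O\le4t+2 .
\]
Under the reference law, $O$ is independent of $u$. Uniform phases satisfy $\E e^{2\Real\langle v,u\rangle}\le e^{\|v\|^2}$. Gaussian linearization therefore gives $\E e^{\lambda X}\le(1-\lambda)^{-(4t+2)}$ for $0<\lambda<1$. Taking $\lambda=1-\gamma/2$, we get under the conditioned law
\begin{equation}\label{eq:step1}
\Pr(g_t\le\gamma,\ g_t^+\ge q)\le\tau^{-t}(2/\gamma)^{4t+2}\exp\{-\gamma\lambda_{\min}(\Gamma_z)\,qm/2\}.
\end{equation}

\paragraph{One answer cannot cause a jump.} We may assume that $q$ is small and $t\le qm$. We claim that, for a constant $C_\theta$ depending only on $\theta$,
\begin{equation}\label{eq:step2}
\Pr(g_t^+<q,\ g_{t+1}>C_\theta q)\le e^{-cqm}.
\end{equation}
Condition on $z$ and the transcript. The law of $V$ is invariant under unitary maps of $T=(S+\range W)^\perp$. Write $\phi=\phi_1+\phi_2$ with $\phi_2\in T$ and $\phi_1\in\range((I-P_S)W)$. If $g_t^+<q$, then $\|\phi_1\|^2\le2q$.

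By the invariance, when we evaluate $W^\HH P_V\phi_2$ and $\langle\phi_2,P_V\phi_2\rangle$ we may treat the direction of $\phi_2$ as uniform in $T$ and independent of $V$. Concentration on the sphere gives, with probability $1-e^{-cqm}$,
\[
\|W^\HH P_V\phi\|=O(\sqrt q),\qquad p:=\langle\phi,P_V\phi\rangle=\theta+O(\sqrt q).
\]
The next explored space is spanned by $S$, $\phi$ and the unit vector $(P_V\phi-p\phi)/\sqrt{p(1-p)}$, and these are mutually orthogonal. This proves \eqref{eq:step2}.

Finally take $C_\theta q\le\gamma$ and start from $g_0=0$. By \eqref{eq:step1} and \eqref{eq:step2}, we have $g_t^+<q$ for all $t\le cm$, except with probability $e^{-c_1m}$. The factor $\tau^{-t}$ is absorbed by reducing $c$, so $c_1$ does not depend on $\tau$.\qed

\section{Remaining proofs}\label{app:rest}

\paragraph{Proof of Theorem~\ref{thm:all}.} The first claim follows from Corollary~\ref{cor} with $\nu_{\rm M}$. For the second, by Theorem~\ref{thm:alg}, it suffices to show that for some $\epsilon>0$, with high probability $F\le15/16-\epsilon$ on $V$. Enlarging $V$, we may assume $\dim V/m\to1/16$.

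If the bound fails, some vector $u$ of phases has $\|P_Vu\|^2\ge(15/16-\epsilon)m$. Rotate its entries by independent $\mathcal N(0,0.1)$ angles to obtain $u'$. Then
\[
\E\|P_Vu'\|^2=e^{-0.1}\|P_Vu\|^2+(1-e^{-0.1})\dim V\ge0.8541\,m
\]
for small $\epsilon$. By Gaussian concentration, $\|P_Vu'\|^2\ge0.854\,m$ with probability $1-o(1)$.

The relative entropy of each entry with respect to the uniform law is $\frac12\log(20\pi/e)$, plus less than $10^{-10}$ due to wrapping. This is below $1.571$. Hence the set $\{u':\|P_Vu'\|^2\ge0.854\,m\}$ has uniform measure at least $e^{-1.572m}$. But by \eqref{eq:beta} with $k=1$, its expected measure is at most
\[
\exp\Big\{-m\Big(\tfrac1{16}\log\tfrac{1/16}{0.854}+\tfrac{15}{16}\log\tfrac{15/16}{0.146}\Big)+o(m)\Big\}\le e^{-1.579m}.
\]
Markov's inequality finishes the proof.\qed

\paragraph{Identifiability for $\delta>4$.} Fix $\epsilon>0$, and let $\|x\|=1$, $\|x'\|\le C$ and $\corr(x,x')\le1-\epsilon$. Given $Ax'$, the entries of $|Ax|$ are independent with densities bounded by $C_\epsilon$. So $\||Ax|-|Ax'|\|\le t\sqrt m$ with probability at most $(C_\epsilon t)^m$.

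A $t$-net of such pairs has $(C/t)^{4n}$ points. For small $t$, with probability $1-e^{-cn}$, all such pairs therefore satisfy $\||Ax|-|Ax'|\|\ge t\sqrt m$. A global minimizer $x'$ of the amplitude loss has $\||Ax|-|Ax'|\|\le2\|w\|$. After rescaling, this proves the second comment following Corollary~\ref{cor}.

\paragraph{Proof of Theorem~\ref{thm:ld}.} Let $r=|\langle x,x'\rangle|^2$ for independent uniform unit vectors. Its density is $(n-1)(1-r)^{n-2}$. For a Gaussian row $g$, the Laguerre polynomials satisfy $\E L_j(|gx|^2)L_k(|gx'|^2)=r^j1_{j=k}$.

(i) Put $l_j=\E L_j(y_1^2)$. The likelihood ratio of $A$ has second moment $\E(\sum_jl_j^2r^j)^m$. The generating function is $\sum_jl_jv^j=(1-v)^3(1-4v/5)^{-4}$, which gives
\[
(l_1,\dots,l_6)=(0.2,\,-0.2,\,-0.36,\,-0.384,\,-0.33792,\,-0.262144).
\]
Parseval's identity gives $\sum_jl_j^2=20\cdot5^8/9^7<1.634$. Compare the partial sums, up to index $k$, of the $l_j^2$ and of the coefficients of $(1-r)^{-1/5}$:
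\begin{center}
\begin{tabular}{lccccccc}
\toprule
$k$&1&2&3&4&5&6&$\ge7$\\
\midrule
$l_j^2$, at most&1.04&1.08&1.21&1.36&1.48&1.54&1.634\\
$(1-r)^{-1/5}$, at least&1.20&1.32&1.40&1.47&1.53&1.58&1.634\\
\bottomrule
\end{tabular}
\end{center}
Summation by parts gives $\sum_jl_j^2r^j\le(1-r)^{-1/5}$. So the second moment is bounded when $\delta<5$, and the law of $A$ under $\mathsf P$ is contiguous to the Gaussian law. The algorithm therefore finds a solution of $|A\hat x|=y$ under $\mathsf P$ with probability $1-o(1)$. Under $\mathsf Q$ there is almost surely no solution, since $m>2n$.

(ii) This is the standard calculation for single-index models \cite{KWB,DPLB}. Put
\[
\Phi(r)=\sum_jr^j\,\E L_j(y_1^2)^2=1+r/5+O(r^2).
\]
The coefficients are bounded, because the law of $y_1^2$ has bounded density relative to the exponential law. The best constant in (ii) for degree $k$ is $\E[(\Phi^m)_{\le k/2}(r)]$, where the subscript truncates the power series.

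Since $\delta<5$, there are $\gamma,r_0>0$ with $\Phi(r)^m\le e^{(1-\gamma)nr}$ on $[0,r_0]$. This range contributes $O(1)$. The range $r>r_0$ contributes at most $r_0^{-k/2}\Phi(r_0)^me^{-(n-1)r_0}$, which is at most $1$ for $k\le cn$.\qed

\end{document}
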